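\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Kh}{Kh}
\newcommand{\HFhat}{\widehat{HF}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Watson's $\varkappa$-invariant does not detect L-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many pairs of strongly invertible knots such that one knot in each pair is an L-space knot and the other is not, although for every slope the branching sets of their surgeries have isomorphic Khovanov homology. The two knots also have the same $\varkappa$-invariant. Hence Watson's conjectural characterization of strongly invertible L-space knots, which is known to fail, cannot be repaired by any other condition on $\varkappa$. We also prove the implication of his conjecture that had remained open: a knot with thin $\varkappa$-invariant is an L-space knot.
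\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with a \textit{strong inversion} $\Phi$, that is, an orientation-preserving involution of $S^3$ that preserves $K$ and reverses its orientation. Every surgery $K(r)$ is then the double branched cover of a link $T(r)$, and all of these links are fillings of one tangle $T$. From their Khovanov homologies,\footnote{Khovanov homology is always reduced and has $\Z_2$-coefficients. It carries a homological grading $h$, a quantum grading $q$, and a diagonal grading $\delta=q-2h$.} Watson extracted a finite-dimensional bigraded vector space $\varkappa(K,\Phi)$ \cite{Watson}. There is a spectral sequence from the Khovanov homology of $T(r)$ to the Heegaard Floer homology of $K(r)$ \cite{OSdbc}, so one may hope that $\varkappa$ recognizes L-space knots.\footnote{We call $K$ an \textit{L-space knot} if some non-trivial surgery on $K$, of either sign, is an L-space.} Watson proposed that it does so as follows.

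\begin{con}[{\cite[Conjecture~30]{Watson}}]\label{con:watson}
A non-trivial strongly invertible knot $(K,\Phi)$ is an L-space knot if and only if $\varkappa(K,\Phi)$ is thin, i.e.\ supported in one $\delta$-grading.
\end{con}

Baker, Kegel and McCoy found two L-space knots whose $\varkappa$-invariants are not thin \cite{BKM}, and Kegel and Teragaito have since found an infinite family \cite{KT}. These examples show that thinness is too strong a condition. They leave open whether some other property of $\varkappa$ characterizes L-space knots, and whether thinness is at least sufficient. We answer both questions.

Our main result is that no characterization in terms of $\varkappa$ exists. Write $\TT_{p,m}$ for the $(p,m)$-torus knot or link, and $C_{p,m}(J)$ for the $(p,m)$-cable of $J$, with winding number $p$.

\begin{thm}\label{thm:main}
For each odd integer $m\geq 43$, consider the strongly invertible knots
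\[
K_m=C_{2,2m+37}\big(C_{2,m}(\TT_{2,11})\big)
\quad\text{and}\quad
K'_m=C_{2,2m+37}\big(C_{2,m}(\TT_{4,5})\big).
\]
Then $K_m$ is an L-space knot and $K_m'$ is not. However, for any strong inversions $\Phi$ of $K_m$ and $\Phi'$ of $K_m'$, with tangle exteriors $T$ and $T'$, there are isomorphisms of bigraded vector spaces\footnote{If $T(r)$ and $T'(r)$ have two components, they are oriented so that their orientations agree on the filling tangle.}
\[
\varkappa(K_m,\Phi)\cong\varkappa(K'_m,\Phi')
\quad\text{and}\quad
\Kh\big(T(r)\big)\cong \Kh\big(T'(r)\big)\ \text{ for all } r\in\Q.
\]
\end{thm}

Thus the Khovanov homology groups of all the branching sets together do not decide whether a knot is an L-space knot. Taking $r$ to be a large odd integer gives a statement about single knots.

\begin{cor}\label{cor:dbc}
There are infinitely many pairs of knots $L,L'\subset S^3$ with $\Kh(L)\cong\Kh(L')$ such that the double branched cover of $L$ is an L-space and that of $L'$ is not.
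\end{cor}

On the other hand, the remaining implication of Conjecture~\ref{con:watson}, restated as \cite[Conjecture~1.7]{BKM}, is true.

\begin{thm}\label{thm:converse}
If $\varkappa(K,\Phi)$ is thin, then $K$ is an L-space knot. More precisely, suppose that the $\delta$-gradings in the support of $\varkappa(K,\Phi)$ are all congruent modulo $4$. Then, after possibly mirroring $K$, the manifold $K(r)$ is an L-space for every $r>\dim\varkappa(K,\Phi)$.
\end{thm}

The knots in Theorem~\ref{thm:main} come from the observation of Ni and Zhang that $\TT_{2,11}$ and $\TT_{4,5}$ have the same $21$-surgery \cite[Example~1.1]{NZ}. We show that this forces their branching sets to have the same Khovanov homology for all $r\geq21$. The first cabling turns this into agreement for all slopes, but the genera of the two knots remain different. Whether a cable is an L-space knot depends on a threshold set by the genus of the companion \cite{Hedden,Hom}, and the second cabling is chosen to fall between the two thresholds. The same cabling analysis shows that failures of Conjecture~\ref{con:watson} are common.

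\begin{thm}\label{thm:cables}
Let $J$ be a strongly invertible knot of genus $g\geq1$ with a positive L-space surgery. For every $p\geq3$, the cable $C_{p,\,p(2g-1)+1}(J)$ is a strongly invertible L-space knot whose $\varkappa$-invariant is not thin for any strong inversion.
\end{thm}

Our main tool is the immersed curve theory of Kotelskiy, Watson and Zibrowius \cite{KWZ,KWZlinear}. The splitting in Proposition~\ref{prop:splitting} is theirs \cite{KWZstrong}, as is the idea of comparing the two summands by means of the determinant; Theorem~\ref{thm:converse} follows quickly from these. Branching sets of surgeries on cables were studied by Watson \cite{WatsonQA}, and the effect of $2$-cabling on the tangle invariants by Marian \cite{Marian}. We need less detailed information about cables and prove it directly.

All of our examples are satellites, and our construction says nothing about the following question.

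\begin{ques}
Are there hyperbolic strongly invertible knots with the same $\varkappa$-invariant, exactly one of which is an L-space knot?
\end{ques}

The immersed curve invariant of $T$ refines $\varkappa$, and we do not claim that it agrees for $K_m$ and $K_m'$.

\begin{ques}
Does the immersed curve invariant of the tangle exterior determine whether a strongly invertible knot is an L-space knot?
\end{ques}

\section{Khovanov homology and the \texorpdfstring{$\varkappa$}{kappa}-invariant}\label{sec:kappa}

For a bigraded vector space $V$, we write $t^aq^bV$ for the result of raising $h$ by $a$ and the quantum grading by $b$. We identify $V$ with its Poincar\'e polynomial when convenient, so that the unknot has $\Kh=1$. The $\delta$-gradings occurring in $\Kh(L)$ all have the same parity. They therefore fall into two classes modulo $4$, and $\det(L)$ is the absolute value of the difference between the dimensions of the two classes. If $\det(L)\neq0$, the double branched cover $\Sigma(L)$ satisfies \cite{OSdbc}
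\begin{equation}\label{eq:OS}
\det(L)\leq\dim\HFhat\big(\Sigma(L)\big)\leq\dim\Kh(L).
\end{equation}
Non-split alternating links are thin and so have $\dim\Kh(L)=\det(L)$ \cite{MO}. With parallel orientations and $j\neq0$, the space $\Kh(\TT_{2,j})$ has dimension $|j|$ and lies in grading $\delta=j-\sign(j)$. For the unlink, $\Kh(\TT_{2,0})=q^{-1}+q$.

\subsection{Branching sets}
The quotient of the exterior of $K$ by $\Phi$ is a ball. It contains a tangle $T=T_K$ with two arcs, the \textit{tangle exterior}. For each slope $r$, let $Q_r$ be a diagram of the rational tangle for which $T(r)=T\cup Q_r$ is the branching set of $K(r)$ \cite{Montesinos}. For $n\in\Z$ we take $Q_n$ to be a row of $|n|$ crossings, and we take $Q_\infty$ to be crossingless. The link $T(\infty)$ is an unknot. The link $T(a/b)$ has determinant $|a|$; it is a knot if $a$ is odd and has two components if $a$ is even. We orient the quotient so that for the unknot $U$ we have $T_U(n)=\TT_{2,n}$.\footnote{The opposite convention mirrors all branching sets. This negates the gradings and has no effect on the results in the introduction.}

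An orientation of the knot $T(1)$ induces the \textit{preferred orientation} of $T$. It extends to every $T(n)$, with the two strands of $Q_n$ parallel. Let $\ell=\ell(K,\Phi)$ be the sum of the signs of the crossings between the two arcs of $T$. This is twice the linking number of $T(0)$, and so it is even.

Put $V_n=q^{-n}\Kh(T(n))$. Resolving a positive crossing gives a bigraded map $f_n\colon V_n\to V_{n-1}$, which lies in an exact triangle whose third term is a shift of $\Kh(T(\infty))=\Z_2$. By definition, $\varkappa(K,\Phi)$ is the inverse limit of the system $(V_n,f_n)$, modulo the sequences that vanish for $n\ll0$. As in \cite{BKM}, its quantum grading is thereby normalized by $T(0)$.

\subsection{Splitting the tangle invariant}
Kotelskiy, Watson and Zibrowius associate with an oriented four-ended tangle $T$, with one marked end, a bigraded complex $X_T$ over a certain algebra $\mathcal B$ \cite{KWZ}. This is the complex whose homotopy type is described by their multicurve $\widetilde{Kh}(T)$. For a tangle exterior, $X_T$ will be formed using the preferred orientation. Reversing one arc multiplies it by $(tq^3)^{-\ell}$.

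Let $S$ be an unoriented diagram of a four-ended tangle, and let $X$ be a complex over $\mathcal B$. We write $\langle S,X\rangle$ for the homology of the space of morphisms from the mirror of the Bar-Natan complex of $S$ to $X$, where no writhe correction is applied to $S$. This pairing is additive in $X$. An isotopy of $S$ changes it by a grading shift that does not depend on $X$. If $S^0$ and $S^1$ are the resolutions of a crossing of $S$, the mapping cone structure on the Bar-Natan complex gives an exact sequence
\begin{equation}\label{eq:triangle}
\cdots\to tq\,\langle S^1,X\rangle\to\langle S,X\rangle\to\langle S^0,X\rangle\to\cdots,
\end{equation}
in which the two middle maps are bigraded. We will use the following results. A universal grading shift in the first one has been absorbed into the pairing.

\begin{thm}[\cite{KWZ,KWZlinear,KLMWZ}]\label{thm:curves}
Let $T$ be an oriented four-ended tangle.
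\begin{enumerate}
\item[(a)] If $S\cup T$ is an oriented link and $S$ has $n_+$ positive and $n_-$ negative crossings, then $\Kh(S\cup T)\cong t^{-n_-}q^{n_+-2n_-}\langle S,X_T\rangle$.
\item[(b)] The complex $X_T$ is homotopy equivalent to a direct sum of complexes, each of which is either \emph{rational} or \emph{special}, and has a slope $s\in\Q\cup\{\infty\}$ and a length $\lambda\geq1$. Special summands have even length. A rational summand of length $1$ and slope $s$ is, up to a grading shift, the complex of the rational tangle whose $s$-filling is the two-component unlink.
\item[(c)] Let $Y$ be such a summand, and let $\Delta(a/b,c/d)=|ad-bc|$. If $r\neq s$, then $\dim\langle Q_r,Y\rangle=\lambda\cdot\Delta(r,s)$. If $r=s$, this dimension is $2$ when $Y$ is rational and $0$ when $Y$ is special.
\end{enumerate}
\end{thm}

Part (a) is the gluing theorem of \cite{KWZ}, part (b) is the geography theorem of \cite{KWZlinear}, and part (c) counts the intersections of these curves with an arc of slope $r$, as in \cite{KLMWZ}.

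For $N\in\Z$, let $R_N$ be the tangle consisting of $-N$ half twists, with parallel orientation, so that $R_N(n)=\TT_{2,n-N}$. The next statement appears, up to grading shifts, in \cite[Section~3]{KWZstrong}. We include a proof because we need the absolute gradings.

\begin{prop}\label{prop:splitting}
Let $(K,\Phi)$ be a strongly invertible knot and put $\varkappa=\varkappa(K,\Phi)$. There are an integer $N=N(K,\Phi)$ and a complex $Z$ such that
\begin{equation}\label{eq:split}
X_T\simeq Z\oplus (tq^3)^{N+\ell}X_{R_N}.
\end{equation}
They have the following properties.
\begin{enumerate}
\item[(a)] $\langle Q_\infty,Z\rangle=0$ and $\langle Q_\infty,X_T\rangle=(tq^3)^{\ell}$.
\item[(b)] $\dim\varkappa$ is even, and $\dim\langle Q_{a/b},Z\rangle=b\dim\varkappa$ for $b>0$.
\item[(c)] For every $n\in\Z$, the space $\langle Q_n,Z\rangle$ is $\varkappa$ shifted by an amount depending only on $n$, and
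\begin{equation}\label{eq:integer}
\Kh\big(T(n)\big)\cong q^n\varkappa\,\oplus\,(tq^3)^{N+\ell}\Kh(\TT_{2,n-N}).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Since $T(\infty)$ is the unknot, $\langle Q_\infty,X_T\rangle$ is one-dimensional. By Theorem~\ref{thm:curves}, one summand of $X_T$ is therefore rational of length $1$ with an integer slope $N$, and all other summands are special of slope $\infty$. Let $Z$ be the sum of the special summands. Then $\langle Q_\infty,Z\rangle=0$.

To orient $T(\infty)$ or $R_N(\infty)$, we have to reverse one arc of the tangle. Hence $\langle Q_\infty,X_T\rangle=(tq^3)^\ell$ and $\langle Q_\infty,X_{R_N}\rangle=(tq^3)^{-N}$. This proves (a) and determines the shift in \eqref{eq:split}.

Put $A=\langle Q_0,Z\rangle$. By Theorem~\ref{thm:curves}, part (b) holds with $A$ in place of $\varkappa$. Applying \eqref{eq:triangle} to the crossings of $Q_n$ and using (a), we get $\langle Q_n,Z\rangle\cong A$ for $n\geq0$ and $\langle Q_n,Z\rangle\cong(tq)^{-n}A$ for $n<0$. So (c) also holds with $A$ in place of $\varkappa$.

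It remains to show that $A\cong\varkappa$. Each $f_n$ is either injective with one-dimensional cokernel or surjective with one-dimensional kernel. Comparing dimensions, we see that $f_n$ is surjective for $n\geq N+2$ and injective for $n\leq N-1$. Hence $\varkappa$ is isomorphic to the image of $f_N\circ f_{N+1}$. With $u=q^{-N}(tq^3)^{N+\ell}$, we have
\[
V_{N+1}=A+uq^{-1},\qquad V_N=A+uq^{-1}+uq,\qquad V_{N-1}=A+uq.
\]
Thus $f_{N+1}$ is injective and is an isomorphism in the bidegree of $uq^{-1}$, while $f_N$ has a one-dimensional kernel in that bidegree. The image of their composition is therefore isomorphic to $A$.
\end{proof}

From now on we drop $\Phi$ from the notation when it is understood.

\section{Knots with thin \texorpdfstring{$\varkappa$}{kappa}-invariant}\label{sec:thin}

In this section, we prove Theorem~\ref{thm:converse}. Every $V_n$, and hence $\varkappa$, is supported in odd $\delta$-gradings. Let $k^+=k^+(K)$ be the dimension of the part of $\varkappa$ with $\delta\equiv\ell-1 \pmod 4$, and let $k^-=k^-(K)$ be the dimension of the part with $\delta\equiv\ell+1\pmod 4$.

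\begin{lem}\label{lem:dimension}
We have $N=k^+-k^-$, and $N$ is even. Moreover, for $r=a/b$ with $b>0$,
\[
\dim\Kh\big(T(r)\big)=
\begin{cases}
a+2bk^- & \text{if } r>N,\\
k^++k^-+2 & \text{if } r=N,\\
-a+2bk^+ & \text{if } r<N.
\end{cases}
\]
\end{lem}

\begin{proof}
Take $n=0$ in \eqref{eq:integer}. The second summand has dimension $-N$ and lies in $\delta=\ell-1$ if $N<0$. It has dimension $N$ and lies in $\delta=\ell+1$ if $N>0$. If $N=0$, it has one generator in each of these gradings. Since $T(0)$ has determinant zero, we obtain $k^+-k^--N=0$ in every case. In particular, $N\equiv\dim\varkappa\equiv0\pmod 2$.

By Theorem~\ref{thm:curves} and Proposition~\ref{prop:splitting}, for $r\neq N$ we have
\[
\dim\Kh\big(T(r)\big)=b(k^++k^-)+|a-bN|.
\]
Substituting $N=k^+-k^-$ gives the first and third cases. The second follows from \eqref{eq:integer}.
\end{proof}

The branching set of $r$-surgery on the mirror of $K$ is the mirror of $T(-r)$. So Lemma~\ref{lem:dimension} shows that mirroring $K$ exchanges $k^+$ and $k^-$, and negates $N$.

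\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By hypothesis $k^+=0$ or $k^-=0$, and after mirroring we may assume that $k^-=0$. Then $N=\dim\varkappa\geq0$. For $r=a/b>N$, Lemma~\ref{lem:dimension} gives $\dim\Kh(T(r))=a=\det T(r)$. By \eqref{eq:OS}, $K(r)$ is an L-space.
\end{proof}

We record two further consequences.

\begin{lem}\label{lem:positive}
\begin{enumerate}
\item[(a)] If $\dim\Kh(T(n))=n$ for some integer $n>0$, then $n>N$ and $k^-=0$.
\item[(b)] If $k^-=0$ and $K$ has genus $g\geq1$, then $k^+=N\geq 2g$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $k^+\geq N$. So if $n\leq N$, Lemma~\ref{lem:dimension} gives $\dim\Kh(T(n))>n$. If $n>N$, it gives $\dim\Kh(T(n))=n+2k^-$. This proves (a).

For (b), we have just seen that every slope $r>N\geq0$ is an L-space slope. A positive L-space slope of a non-trivial knot is at least $2g-1$ \cite{OSrational}. Hence $N\geq 2g-1$, and $N$ is even.
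\end{proof}

\section{The \texorpdfstring{$\varkappa$}{kappa}-invariant of a cable}\label{sec:cables}

Let $K=C_{p,m}(J)$, where $p\geq2$ and $J$ is non-trivial. Let $V$ be the solid torus neighborhood of $J$ that contains $K$, and let $C\subset V$ be the cable space obtained by removing a neighborhood of $K$. If $J$ is strongly invertible, then so is $K$, since the cabling curve can be chosen invariant. An iterated cable may have several strong inversions, so we first check that each of them respects the companion.

\begin{lem}\label{lem:inversion}
Let $\Phi$ be a strong inversion of $K$. After an isotopy of $V$ and $J$, the map $\Phi$ preserves $V$ and is a strong inversion of $J$.
\end{lem}

\begin{proof}
The cable space $C$ is the JSJ piece of the exterior of $K$ that contains the boundary. The JSJ tori can be chosen $\Phi$-invariant \cite{MS}, and then $\Phi$ preserves $C$ and $V$. Since $K$ represents a non-zero class in $H_1(V)$, the map $\Phi$ acts by $-1$ on $H_1(V)$. It preserves the orientation of $\partial V$, and it preserves the meridian and the longitude up to sign. Hence it acts by $-1$ on $H_1(\partial V)$.

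It follows that $\partial V/\Phi$ is a sphere in $S^3/\Phi=S^3$ meeting the branching set in four points. So $V$ is the double branched cover of a tangle in a ball. Such a tangle is rational \cite{Lickorish}. Thus $\Phi$ restricts to the standard involution of $V$, which reverses a core.
\end{proof}

We always equip $J$ with this induced strong inversion. For a slope $r$ of $K$, let $M_r$ be the four-ended tangle that is the quotient of the filling $C(r)$. Then $T_K(r)=T_J\cup M_r$. We have $C(\infty)=V$, so $M_\infty$ is isotopic to $Q_\infty$. By \cite{Gordon}, the filling $C(pm\pm1)$ is a solid torus whose meridian has slope $(pm\pm1)/p^2$ on $\partial V$. Hence $M_{pm\pm1}$ is the rational tangle of that slope, and
\begin{equation}\label{eq:cablefilling}
T_K(pm\pm1)=T_J\left(\frac{pm\pm1}{p^2}\right).
\end{equation}
A torus knot has a unique strong inversion by a theorem of Schreier (see \cite{Watson}). So \eqref{eq:cablefilling} also holds for $K=\TT_{p,m}$, with $J$ the unknot.

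\begin{prop}\label{prop:cable}
Let $K=C_{p,m}(J)$ have any strong inversion, and put $K_0=\TT_{p,\,m-pN(J)}$. Then
\[
k^\pm(K)=p^2k^\pm(J)+k^\pm(K_0)
\quad\text{and}\quad
N(K)=p^2N(J)+N(K_0).
\]
\end{prop}

\begin{proof}
Write $N=N(J)$, and let $Z$ be the special part of $X_{T_J}$. By Theorem~\ref{thm:curves}(a) and \eqref{eq:split},
\[
\dim\Kh\big(T_K(n)\big)=\dim\langle M_n,Z\rangle+\dim\Kh(R_N\cup M_n).
\]
The tangle $M_n$ has a diagram with a crossing whose resolutions are $M_{n-1}$ and $M_\infty$. Since $\langle M_\infty,Z\rangle=0$, the sequence \eqref{eq:triangle} shows that $\dim\langle M_n,Z\rangle$ does not depend on $n$. Taking $n=pm+1$ and applying Proposition~\ref{prop:splitting}(b), we find that it equals $p^2\dim\varkappa(J)$.

The double branched cover of $R_N$ is a solid torus, attached to $V$ with its meridian along the slope $N$. The union is $S^3$. In this $3$-sphere $V$ is unknotted, $K$ becomes the torus knot $K_0$, and the covering involution is a strong inversion of $K_0$. The cabling annulus has slope $pm$ on $K$ and slope $p(m-pN)$ on $K_0$, and the meridians agree. Hence $R_N\cup M_n=T_{K_0}(n-p^2N)$, and
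\[
\dim\Kh\big(T_K(n)\big)=p^2\big(k^+(J)+k^-(J)\big)+\dim\Kh\big(T_{K_0}(n-p^2N)\big).
\]
Now apply Lemma~\ref{lem:dimension} to both sides, and use $N=k^+(J)-k^-(J)$. For $n\gg0$ this gives the formula for $k^-(K)$, and for $n\ll0$ the formula for $k^+(K)$. Their difference is the formula for $N(K)$.
\end{proof}

To use this proposition, we need some information about torus knots.

\begin{lem}\label{lem:torus}
\begin{enumerate}
\item[(a)] A non-trivial positive torus knot has $k^-=0$ and $k^+>0$.
\item[(b)] For every odd integer $m$, we have $N(\TT_{2,m})=2m-2\sign(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be the tangle exterior of $\TT_{p,m}$, where $p,m\geq2$. By \eqref{eq:cablefilling}, $T(pm-1)$ is a two-bridge link, so its Khovanov homology has dimension $pm-1$. Lemma~\ref{lem:positive} now gives (a), as well as $N<pm-1$.

Part (b) is clear for $m=\pm1$, where the knot is trivial and $T=R_0$. By mirroring, we may assume that $m\geq3$. We know that $N\leq 2m-2$, and that $\dim\Kh(T(n))=n$ for all $n>N$. So it is enough to prove that $\dim\Kh(T(2m-2))>2m-2$.

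The exterior of $\TT_{2,m}$ is Seifert fibered over the disk with exceptional fibers of orders $2$ and $m$, and the fiber has slope $2m$. Thus $T(2m-2)$ is a Montesinos link made of three rational tangles with denominators $2$, $2$ and $m$. After flypes, the first two are adjacent clasps. Their two inner arcs close up to form an unknotted component. Deleting this component leaves the denominator closure of the third tangle, which is a two-bridge knot of determinant $m$.

Batson and Seed showed that the dimension of the unreduced Khovanov homology of a link is at least the product of the corresponding dimensions for its components \cite{BS}. Over $\Z_2$, the unreduced dimension is twice the reduced one \cite{Shumakovitch}. Therefore
\[
2\dim\Kh\big(T(2m-2)\big)\geq 2\cdot 2m,
\]
as required.
\end{proof}

Combining Proposition~\ref{prop:cable} with Lemma~\ref{lem:torus}(b), we obtain
\begin{equation}\label{eq:N2cable}
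N\big(C_{2,m}(J)\big)=2m-2\sign\big(m-2N(J)\big).
\end{equation}
The important feature of this formula is that it depends on $J$ only through a sign.

We also need the classification of L-space cables, due to Hedden and Hom.

\begin{thm}[\cite{Hedden,Hom}]\label{thm:HH}
Let $J$ be a non-trivial knot and $p\geq2$. Then $C_{p,m}(J)$ has a positive L-space surgery if and only if $J$ has one and $m/p\geq2g(J)-1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:cables}]
Put $m=p(2g-1)+1$ and $K=C_{p,m}(J)$. By Theorem~\ref{thm:HH}, $K$ is an L-space knot. Fix any strong inversion of $K$. We show that $k^+(K)$ and $k^-(K)$ are both positive.

If $k^+(J)=0$, then $J$ has negative L-space surgeries by the proof of Theorem~\ref{thm:converse}. A non-trivial knot cannot have L-space surgeries of both signs \cite{OSrational}. So $k^+(J)>0$, and Proposition~\ref{prop:cable} gives $k^+(K)>0$.

In the same way, $k^-(K)>0$ if $k^-(J)>0$. If instead $k^-(J)=0$, then $N(J)\geq2g$ by Lemma~\ref{lem:positive}(b), and so $m-pN(J)\leq1-p\leq-2$. Thus $K_0$ is a non-trivial negative torus knot, and $k^-(K)\geq k^-(K_0)>0$ by Lemma~\ref{lem:torus}(a).
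\end{proof}

\begin{rem}
The L-space knot $C_{2,3}(\TT_{2,3})$ is already a counterexample to Conjecture~\ref{con:watson}. Here $N(\TT_{2,3})=4$ and $K_0=\TT_{2,-5}$, so that $k^+=16$ and $k^-=8$.
\end{rem}

\section{L-space knots that \texorpdfstring{$\varkappa$}{kappa} does not detect}\label{sec:twins}

We now prove Theorem~\ref{thm:main}. Call two strongly invertible knots \textit{twins} if they have the same values of $N$ and $\ell$, and their $\varkappa$-invariants are isomorphic as bigraded vector spaces.

\subsection{Comparing branching sets}
Let $T$ and $T'$ be the tangle exteriors of two strongly invertible knots. Their arcs join the same pairs of endpoints, because both have a connected $\infty$-filling and a disconnected $0$-filling. So orientations of $T(r)$ correspond to orientations of $T'(r)$, and one restricts to the preferred orientation (up to reversing both arcs) exactly when the other does. Theorem~\ref{thm:curves}(a) therefore gives the implication
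\begin{equation}\label{eq:compare}
\ell=\ell'\ \text{ and }\ \langle Q_r,X_T\rangle\cong\langle Q_r,X_{T'}\rangle
\quad\Longrightarrow\quad
\Kh\big(T(r)\big)\cong\Kh\big(T'(r)\big).
\end{equation}
Here and below, all isomorphisms are bigraded.

We will argue by induction in the Farey graph. Suppose that $a_0/b_0$ and $a_1/b_1$ are at distance one, and let $r=(a_0+a_1)/(b_0+b_1)$ be their mediant. Then the rational tangle of slope $r$ has a diagram $Q$ with a crossing whose resolutions $Q^0$ and $Q^1$ have these two slopes, in some order. If the dimension of $\langle Q,X\rangle$ is the sum of the dimensions for $Q^0$ and $Q^1$, then the connecting map in \eqref{eq:triangle} vanishes, and
\begin{equation}\label{eq:farey}
\langle Q,X\rangle\cong\langle Q^0,X\rangle\oplus tq\,\langle Q^1,X\rangle.
\end{equation}

\begin{lem}\label{lem:twins}
If $K$ and $K'$ are twins, then $\Kh(T(r))\cong\Kh(T'(r))$ for all $r\in\Q$.
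\end{lem}

\begin{proof}
Let $Z$ and $Z'$ be the special parts of $X_T$ and $X_{T'}$. The rational summands in \eqref{eq:split} agree, including their shifts. So by \eqref{eq:compare}, it suffices to show that $\langle Q_{a/b},Z\rangle\cong\langle Q_{a/b},Z'\rangle$.

We use induction on $b$. The case $b=1$ is Proposition~\ref{prop:splitting}(c). If $b\geq2$, then $a/b$ is the mediant of two slopes whose denominators are positive and sum to $b$. By Proposition~\ref{prop:splitting}(b), the dimensions add up. Hence \eqref{eq:farey} holds for both $Z$ and $Z'$, and the claim follows.
\end{proof}

The next lemma shows that one shared thin branching set controls all larger slopes. It does not imply that the two knots are twins, since their values of $N$ may differ.

\begin{lem}\label{lem:shared}
Let $n>0$ be odd, and suppose that $T(n)$ and $T'(n)$ are isotopic thin knots. Then $N(K)<n$ and $N(K')<n$, and $\Kh(T(r))\cong\Kh(T'(r))$ for all rational $r\geq n$.
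\end{lem}

\begin{proof}
Both knots have Khovanov homology of dimension $n$. By Lemma~\ref{lem:positive}(a), we have $N<n$ and $k^-=0$ for both $K$ and $K'$. The second summand in \eqref{eq:integer} is then non-zero and lies in grading $\delta=n+\ell-1$. As $T(n)$ is thin, $\ell$ can be read off from $\Kh(T(n))$. Hence $\ell=\ell'$.

We claim that $\langle Q_r,X_T\rangle\cong\langle Q_r,X_{T'}\rangle$ for all slopes $r=a/b$ in $[n,\infty]$. This holds for $r=n$ by hypothesis, and for $r=\infty=1/0$ by Proposition~\ref{prop:splitting}(a). Every other slope in the interval is the mediant of two slopes in the interval with smaller numerators. By Lemma~\ref{lem:dimension}, both pairings have dimension $a$ throughout the interval. So the dimensions add up, and the claim follows from \eqref{eq:farey} by induction on $a$. Now apply \eqref{eq:compare}.
\end{proof}

\subsection{Producing twins by cabling}

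\begin{prop}\label{prop:maketwins}
Let $J$ and $J'$ be non-trivial knots and let $m$ be odd. Give $K=C_{2,m}(J)$ and $K'=C_{2,m}(J')$ any strong inversions, and give $J$ and $J'$ the induced ones. Suppose that
\begin{enumerate}
\item[(a)] $m-2N(J)$ and $m-2N(J')$ have the same sign, and
\item[(b)] $\Kh(T_J(r))\cong\Kh(T_{J'}(r))$ for the two slopes $r=(2m\pm1)/4$.
\end{enumerate}
Then $K$ and $K'$ are twins. In particular, this holds whenever $J$ and $J'$ are twins.
\end{prop}

\begin{proof}
By (a) and \eqref{eq:N2cable}, $K$ and $K'$ have the same value of $N$, which is $2m-2$ or $2m+2$. By (b) and \eqref{eq:cablefilling}, the knots $T_K(n)$ and $T_{K'}(n)$ have the same Khovanov homology for $n=2m\pm1$. Consider the Laurent polynomials
\[
\rho_n=q^{-n}(tq^3)^N\Kh(\TT_{2,n-N}),
\]
which are the same for $K$ and $K'$. For $n=2m\pm1$, equation \eqref{eq:integer} gives
\[
\varkappa(K)+(tq^3)^{\ell(K)}\rho_n=\varkappa(K')+(tq^3)^{\ell(K')}\rho_n.
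\]
Subtracting one of these two equations from the other yields
\[
\big((tq^3)^{\ell(K)}-(tq^3)^{\ell(K')}\big)\,(\rho_{2m+1}-\rho_{2m-1})=0.
\]
The second factor is non-zero, since one of $\rho_{2m\pm1}$ has three terms and the other has one. Therefore $\ell(K)=\ell(K')$, and then $\varkappa(K)=\varkappa(K')$. The last assertion follows from Lemma~\ref{lem:twins}.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $I=\TT_{2,11}$ and $I'=\TT_{4,5}$, and let
\[
J=C_{2,m}(I),\qquad J'=C_{2,m}(I').
\]
Thus $K_m=C_{2,2m+37}(J)$ and $K_m'=C_{2,2m+37}(J')$. All of these knots are strongly invertible. By Lemma~\ref{lem:inversion}, the given strong inversions of $K_m$ and $K_m'$ induce strong inversions of $J$, $J'$, $I$ and $I'$.

We first show that $K_m$ and $K_m'$ are twins. Since $21=2\cdot11-1=4\cdot5+1$, equation \eqref{eq:cablefilling} gives
\[
T_I(21)=T_U(21/4)\quad\text{and}\quad T_{I'}(21)=T_U(21/16).
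\]
These are two-bridge knots, so they are thin. Since $4\cdot16\equiv1\pmod{21}$, they are isotopic by Schubert's classification \cite{Schubert}. Lemma~\ref{lem:shared} shows that $N(I)$ and $N(I')$ are at most $20$, and that $\Kh(T_I(r))\cong\Kh(T_{I'}(r))$ for all $r\geq21$.

As $m\geq43$, both $m-2N(I)$ and $m-2N(I')$ are positive, and $(2m\pm1)/4>21$. By Proposition~\ref{prop:maketwins}, $J$ and $J'$ are twins. By the same proposition, $K_m$ and $K_m'$ are twins. Together with Lemma~\ref{lem:twins}, this gives the isomorphisms in the theorem.

It remains to decide which of the two is an L-space knot. The torus knots $I$ and $I'$ have genus $5$ and $6$, and $g(C_{2,m}(I))=2g(I)+(m-1)/2$, and likewise for $I'$. Hence
\[
2g(J)-1=m+18\quad\text{and}\quad 2g(J')-1=m+22.
\]
Since $m/2\geq11$, Theorem~\ref{thm:HH} shows that $J$ and $J'$ both have positive L-space surgeries. The slope of the second cabling satisfies
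\[
2g(J)-1<\frac{2m+37}{2}<2g(J')-1.
\]
By Theorem~\ref{thm:HH} again, $K_m$ has a positive L-space surgery and $K_m'$ has none. Finally, the mirror of $K_m'$ is a cable of a non-trivial knot with negative cabling slope, so it has no positive L-space surgery either. Therefore $K_m'$ is not an L-space knot.
\end{proof}

The genus of $K_m$ increases with $m$, so these pairs are all distinct.

\begin{proof}[Proof of Corollary~\ref{cor:dbc}]
Take $L=T(n)$ and $L'=T'(n)$, where $T$ and $T'$ are as in Theorem~\ref{thm:main} and $n\geq2g(K_m)-1$ is odd. Then $\Sigma(L)$ is an L-space and $\Sigma(L')$ is not. Different values of $n$ give knots of different determinants.
\end{proof}

\begin{rem}
For $m=43$, the knots $J$ and $J'$ have $k^+=N=84$ and $k^-=0$. By Proposition~\ref{prop:cable}, the common $\varkappa$-invariant of $K_{43}$ and $K_{43}'$ has $k^+=336$ and $k^-=88$. The branching sets of their $247$-surgeries both have Khovanov homology of dimension $425$. These surgeries are $J(247/4)$ and $J'(247/4)$, and by the rank formula of \cite{OSrational} their Heegaard Floer homologies have dimensions $247$ and $273$, respectively.
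\end{rem}

\end{document}
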